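\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{EINSTEIN TELESCOPE WITH THREE-ARM INTERFEROMETERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triangular Einstein Telescope (ET) is more sensitive than one L-shaped
detector of the same arm length by a factor $3/2$. We show that the same
tunnel length, arm cavities and total laser power give a factor $\sqrt3$ if
one side of the triangle is moved to the opposite corner and the cavities are
interfered in threes instead of pairs. With ideal beam splitters and
independent arm noise, the squared signal-to-noise ratio of every
long-wavelength signal rises by $4/3$, and the rate of loud nearby events by
54\%. With the exact arm response, the sky-averaged sensitivity exceeds that of
the triangle at every frequency. Within a stated noise model, we prove that no
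planar observatory with these resources is more sensitive in its worst
direction, and that no array of Michelson interferometers beats the triangle
by that measure.
\end{abstract}

\section{Introduction}

Gravitational wave (GW) astronomy is now a decade old~\cite{GW150914}, and the
geometry of Europe's third generation observatory, the Einstein Telescope
(ET), is being chosen. The original design places three Michelson
interferometers in an equilateral triangle of side 10 km. This layout is due
to R\"udiger, Winkler and collaborators and was developed by Freise
{\em et al.}~\cite{Freise09,Freise11}. Sathyaprakash
{\em et al.}~\cite{Sathya} set out its science potential and its three main
merits: a gain in sensitivity of $3/2$ over one L-shaped detector, an antenna
pattern without zeros, and a null stream.

Later studies have compared the triangle with two separated 15 km L-shaped
detectors~\cite{Branchesi,Report} and with a triangle accompanied by an
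L~\cite{Bruno}. They have also found that correlated noise degrades the
triangle~\cite{Harms}, and that its null stream is only approximate at high
frequencies~\cite{Virtuoso}. All of these comparisons use two-arm
interferometers. In the latest of them the gain of the triangle is still
$3/2$~\cite{Harms}, and the $60^\circ$ opening angle is given as the reason
why its third detector brings no advantage over two L's~\cite{Report}.

The loss due to the opening angle can be removed. An interferometer spends one
combination of its arm lengths, the common mode, on rejecting laser noise.
When there are two arms at $60^\circ$, that mode carries a quarter of the
signal power in the shear of the detector plane. When there are three arms at
$0^\circ$, $60^\circ$ and $120^\circ$, it carries none.

The optical ingredients are known. Multiport splitters can be assembled from
ordinary beam splitters~\cite{Reck}, a three-port splitter closed by three
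mirrors has been built in the laboratory~\cite{Kim}, and three-port gratings
have been studied as cavity couplers for GW detectors~\cite{Schnabel}. The
benefit of measuring several phases in one interferometer is familiar in
quantum metrology~\cite{Humphreys}. The two differential modes used below are
analogues of the orthogonal LISA channels~\cite{Cutler,Prince}, formed
optically before detection. To our knowledge, their use to raise the
sensitivity of ET, and the bounds derived here, are new.

The aim of this paper is to quantify the improvement and to show that it is
the largest possible. Section~\ref{sec:sens} describes the layout and derives
its sensitivity. Section~\ref{sec:limits} proves sharp bounds for planar
observatories, and Sec.~\ref{sec:science} draws the consequences for ET's
science. All results are analytic and refer to idealized instruments.

\section{Sensitivity of a three-arm ET}
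\label{sec:sens}

ET has separate instruments for low and high frequencies~\cite{Hild}.
Everything below applies to each band separately, and we count hardware per
band. The triangle then has six arm cavities of length $L=10$ km, two in each
tunnel.

Let $s_a$ be the fractional change that a GW causes in the round-trip time of
cavity $a$. If the cavity points along the unit vector $\mathbf e_a$, then in
the long-wavelength approximation
\be
s_a=\tfrac12\,h_{ij}\,e_a^ie_a^j .
\label{eq:lwa}
\ee
A Michelson interferometer measures $s_1-s_2$, with a one-sided noise spectral
density that we call $S(f)$. The ET-D curve~\cite{Hild} is an example, but we
shall not need the form of $S$. We write the optimal signal-to-noise ratio
(SNR) of an observatory in Gaussian noise as
\be
\rho^2=4\int_0^\infty\frac{I(f)}{S(f)}\,df ,
\ee
so that one Michelson contributes $|s_1-s_2|^2$ to $I$, the $s_a$ now being
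Fourier amplitudes.

\subsection{Tunnels and topology}

Keep two sides of the triangle, and translate the third until it starts at the
corner where those two meet. Three tunnels of length $L$ now leave one central
station at azimuths $0^\circ$, $60^\circ$ and $120^\circ$. We number them
1, 2, 3. A {\em trident} is an interferometer with one cavity in each of these
tunnels, all fed by one laser. The proposed observatory consists of two
tridents. Like the triangle, it has 30 km of tunnel, 60 km of beam pipe, six
cavities and twelve test masses.

The light in a trident is divided in two steps. Let $P_0,P_1,P_2$ be the fields
entering its three ports, with the laser at port 0, and let $A_1,A_2,A_3$ be
the fields sent to the arms. A splitter with power ratio $2:1$ produces
\[
U=\sqrt{\tfrac23}\,P_0+\sqrt{\tfrac13}\,P_2,\qquad
A_2=\sqrt{\tfrac13}\,P_0-\sqrt{\tfrac23}\,P_2 ,
\]
and a balanced splitter then produces $A_1=(U+P_1)/\sqrt2$ and
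$A_3=(U-P_1)/\sqrt2$. Thus $A_a=\sum_jO_{ja}P_j$, with the orthogonal matrix
\be
O=\begin{pmatrix}
1/\sqrt3&1/\sqrt3&1/\sqrt3\\
1/\sqrt2&0&-1/\sqrt2\\
1/\sqrt6&-2/\sqrt6&1/\sqrt6
\end{pmatrix}.
\label{eq:O}
\ee
By reciprocity, the fields $B_a$ returning from the arms leave the ports as
$Q_j=\sum_aO_{ja}B_a$. Port 0 has a power recycling mirror. Ports 1 and 2 each
have a copy of the Michelson's output optics, namely its signal recycling
mirror, squeezed light source, filter cavities and homodyne detector.

\subsection{Dark ports and their noise}
\label{sec:ports}

Consider, more generally, $K$ arms behind a splitter described by a real
orthogonal matrix $O$ with $O_{0a}=1/\sqrt K$. The Michelson is the case
$K=2$. We make the same assumptions for every $K$:
\begin{enumerate}
\item[(i)] the arms are identical and resonant, and respond linearly to small
disturbances;
\item[(ii)] noise sources in different arms or different ports are
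independent;
\item[(iii)] the splitter is lossless and motionless, and the optical paths
through it are equal.
\end{enumerate}
Losses in the arms and in the output optics are allowed.

{\em At the same circulating power per arm as the Michelson, there are $K-1$
dark ports. Port $j$ measures $\sigma_j=\sum_aO_{ja}s_a$ with noise spectral
density $S/2$, and the noise in different dark ports is uncorrelated.}

To see this, start with the carrier. It enters at port 0 and reaches all arms
with the same amplitude and phase. The arms reflect it equally, and
$\sum_aO_{ja}=0$ for $j\ge1$, so it returns only to port 0. The power recycling
mirror sees the reflectivity of a single arm, whatever the value of $K$. The
recycling gain, and the laser power needed per arm, are therefore those of the
Michelson.

Next let $A_a$ and $B_a$ stand for the two-component vectors of sideband
quadratures at frequency $f$. Linearized about the carrier, each arm obeys an
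input--output relation of the usual form~\cite{Kimble,BC},
\be
B_a=R(f)\,A_a+G(f)\,s_a+V_a .
\label{eq:arm}
\ee
The $2\times2$ matrix $R$ includes the cavity response and the motion of the
mirrors under radiation pressure. The vector $V_a$ collects thermal, seismic
and other arm noise, together with the vacuum fields admitted by arm losses.
Since the carriers are equal, $R$, $G$ and the spectrum of $V_a$ depend on
neither $a$ nor $K$. Multiplying Eq.~(\ref{eq:arm}) by $O_{ja}$ and summing
over $a$ gives
\be
Q_j=R(f)\,P_j+G(f)\,\sigma_j+V'_j,\qquad V'_j=\sum_aO_{ja}V_a .
\label{eq:port}
\ee
Because $\sum_aO_{ja}O_{ka}=\delta_{jk}$, the $V'_j$ are mutually uncorrelated
and have the same spectra and commutators as the $V_a$.

The output optics of port $j$ relate $P_j$ only to $Q_j$ and to the fields
entering that port from outside. The ports are therefore decoupled, and laser
noise stays in port 0. Each dark port obeys equations that do not involve $K$,
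so it measures $\sigma_j$ with the same noise as the dark port of a Michelson.
There $\sigma_1=(s_1-s_2)/\sqrt2$, and the noise is $S/2$. This proves the
statement, which includes the effects of radiation pressure, detuned signal
recycling and frequency-dependent squeezing.

Since $O$ is orthogonal, the interferometer contributes
\be
I=2\sum_{j\ge1}|\sigma_j|^2=2\sum_a|s_a-\bar s|^2
=\frac2K\sum_{a<b}|s_a-s_b|^2 ,
\label{eq:IK}
\ee
where $\bar s$ is the mean of the $s_a$.

\subsection{Gain over the triangle and null streams}
\label{sec:gain}

Equation~(\ref{eq:lwa}) is unchanged when a cavity is translated or reversed.
At long wavelengths the triangle ($\Delta$) and the pair of tridents ($\Psi$)
therefore see the same three signals $s_1,s_2,s_3$. The triangle has one
Michelson for each pair of tunnels, and the tridents give twice
Eq.~(\ref{eq:IK}) with $K=3$. Hence
\be
I_\Delta=\sum_{a<b}|s_a-s_b|^2,\qquad
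I_\Psi=\frac43\sum_{a<b}|s_a-s_b|^2=\frac43\,I_\Delta .
\label{eq:main}
\ee
{\em For every long-wavelength signal, whatever its direction, polarization
and waveform, the SNR of the tridents is $2/\sqrt3$ times that of the
triangle. The gain over one L-shaped detector rises from $3/2$ to $\sqrt3$.}

The tridents have four dark ports against the triangle's three, but the gain
does not depend on the extra readout. One can instead use a single laser and
a single splitter (\ref{eq:O}), followed in each branch by a balanced splitter
that feeds the two cavities of that tunnel. This is an interferometer with
$K=6$. Two of its dark ports carry $\sqrt2\,\sigma_1$ and $\sqrt2\,\sigma_2$,
and the other three carry no signal. Reading only the first two already gives
$I_\Psi$.

The differences between corresponding ports of the two tridents are two
independent null streams, of the kind known for co-aligned
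detectors~\cite{Ajith}. If the two cavities in a tunnel are idealized as
coincident, these streams vanish for every GW at every frequency, because both
cavities are read from the same end. In the triangle they are read from
opposite ends, and the cancellation needs long wavelengths. A real offset of
up to $d$ between the cavities changes the phase of each $s_a$ by at most
$2\pi fd/c$ for a plane wave. It leaves a residual of at most
$(2\pi fd/c)(\sum_a|s_a|^2)^{1/2}$ in each stream.

\subsection{Going to high frequencies}

ET's band extends to 10 kHz, where Eq.~(\ref{eq:lwa}) fails. Take a plane wave
travelling along the unit vector $\mathbf k$, and a cavity along $\mathbf e$
with its input mirror at the origin. Put $x=2\pi fL/c$ and
$\mu=\mathbf k\cdot\mathbf e$. Light that returns at time $t$ passed the point
$\xi L\mathbf e$ at times $t-(2-\xi)L/c$ and $t-\xi L/c$. Integrating the
strain over both passes gives the exact response~\cite{Rakhmanov},
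\be
s(\mathbf e)=\tfrac12h_{ij}e^ie^j\,{\rm e}^{-{\rm i}x}\,T(\mu),\qquad
T(\mu)=\int_0^1\cos[x(1-\xi)]\,{\rm e}^{-{\rm i}x\xi\mu}\,d\xi .
\label{eq:exact}
\ee
Section~\ref{sec:ports} applies unchanged with this $s$. Let angular brackets
denote the average over sky position and polarization angle, and define
$\Gamma(f)=\langle I_\Psi\rangle/\langle I_\Delta\rangle$.

{\em On the sky average the tridents are more sensitive than the triangle at
every frequency. More precisely,}
\be
\Gamma\ge\frac{220}{207}\quad\text{for all }x,\qquad
\Bigl|\Gamma-\frac43\Bigr|\le\frac{2x^2}{9(3-x^2)^2}
\quad\text{for }x<\sqrt3 .
\label{eq:Gamma}
\ee
For $L=10$ km, this gives $\Gamma>1.33$ up to 1 kHz, $\Gamma>1.32$ up to
3 kHz and $\Gamma>1.26$ up to 5 kHz.

To prove Eq.~(\ref{eq:Gamma}), expand
$s(\mathbf e)=\sum s_{lm}Y_{lm}(\mathbf e)$ about the axis $\mathbf k$. We have
$h_{ij}e^ie^j=(1-\mu^2)(h_+\cos2\varphi+h_\times\sin2\varphi)$, so only
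$m=\pm2$, and hence only $l\ge2$, occur. Averaging over rotations of the wave
and using the addition theorem gives
\[
\langle s(\mathbf e)\,s(\mathbf e')^*\rangle
=\sum_{l\ge2}c_l\,\mathcal P_l(\mathbf e\cdot\mathbf e'),\qquad
c_l=\frac1{4\pi}\sum_m|s_{lm}|^2\ge0 ,
\]
where $\mathcal P_l$ is the Legendre polynomial. Each Michelson of the triangle
has arms at $60^\circ$, and its position contributes only an overall phase. A
trident has two pairs of arms at $60^\circ$ and one pair at $120^\circ$. With
$\beta_l=\mathcal P_l(1/2)$ and $\mathcal P_l(-1/2)=(-1)^l\beta_l$, we obtain
\be
\langle I_\Delta\rangle=6\sum_lc_l(1-\beta_l),\qquad
\langle I_\Psi\rangle=8\sum_{l\ \rm even}c_l(1-\beta_l)
+\frac83\sum_{l\ \rm odd}c_l(3-\beta_l).
\label{eq:multipoles}
\ee
Now $\beta_2=-1/8$ and $\beta_3=-7/16$. Bernstein's inequality,
$|\mathcal P_l(\cos\theta)|<(2/\pi l\sin\theta)^{1/2}$ for
$0<\theta<\pi$~\cite{Szego}, gives $|\beta_l|<0.43$ for $l\ge4$. Thus
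$|\beta_l|\le7/16$ for all $l\ge2$.

Compare the sums in Eq.~(\ref{eq:multipoles}) term by term. The ratio is $4/3$
for even $l$. For odd $l$ it is $4(3-\beta_l)/[9(1-\beta_l)]$, which increases
with $\beta_l$ and equals $220/207$ at $\beta_l=-7/16$. This proves the first
bound.

For the second, let $C_{\rm e}$ and $C_{\rm o}$ be the sums of $c_l$ over even
and odd $l$. They are the mean squares, over the sphere, of the parts of
$s(\mathbf e)$ that are even and odd in $\mathbf e$. From
Eq.~(\ref{eq:multipoles}),
\[
\Bigl|\langle I_\Psi\rangle-\frac43\langle I_\Delta\rangle\Bigr|
=\frac{16}3\Bigl|\sum_{l\ \rm odd}c_l\beta_l\Bigr|\le\frac73\,C_{\rm o},
\qquad \langle I_\Delta\rangle\ge\frac{27}8\,C_{\rm e},
\]
so $|\Gamma-4/3|\le(56/81)\,C_{\rm o}/C_{\rm e}$. By Eq.~(\ref{eq:exact}), the
odd part of $T(\mu)$ has modulus at most $x|\mu|/2$. The even part is at least
$1-x^2/3$, because $\cos y\cos y'\ge1-(y^2+y'^2)/2$. The mean of $\mu^2$ with
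weight $(1-\mu^2)^2$ is $1/7$. Hence
$C_{\rm o}/C_{\rm e}\le x^2/[28(1-x^2/3)^2]$ for $x<\sqrt3$, and the second
bound follows.

A Y-shaped layout, with tunnels $120^\circ$ apart, also satisfies
Eq.~(\ref{eq:main}). Its $l=3$ term, however, is only $12/23$ of the
triangle's. This is why we choose tunnels $60^\circ$ apart.

\subsection{Correlated noise, losses and duty cycle}

Two cavities in the same tunnel can share environmental noise~\cite{Harms}.
Suppose that their cross-spectrum is $\kappa S/2$, with $0\le\kappa\le1$, and
that there are no other correlations. Corresponding ports of the tridents then
have coherence $\kappa$, so $I_\Psi$ is divided by $1+\kappa$. The three
outputs of the triangle have spectra $S$ and cross-spectra $-\kappa S/2$. Their
long-wavelength signals are orthogonal to $(1,1,1)$, and on that subspace the
noise matrix has eigenvalue $(1+\kappa/2)S$. Therefore
\be
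\frac{I_\Psi}{I_\Delta}=\frac{4+2\kappa}{3+3\kappa}\ge1 ,
\ee
with equality only for complete coherence. Correlations between different
tunnels near the central station depend on the site and are not treated here.

Assumption (iii) deserves attention in a real design. A trident has two beam
splitters, and the first carries 1.5 times the power that a Michelson's does.
If their losses and thermal distortions raise the noise of each port to
$(1+\delta)S/2$, the ratio (\ref{eq:main}) becomes $4/[3(1+\delta)]$. An
advantage remains for $\delta<1/3$.

A trident can be switched off while the other still measures both
polarizations. Suppose that cavities fail independently, and that one failure
stops its whole interferometer. If a Michelson has duty cycle $q$, a trident
has duty cycle $q^{3/2}$. The time average of $I$ then improves by
$4\sqrt q/3$, which is $1.23$ for the value $q=0.85$ used in
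Ref.~\cite{Bruno}.

\section{Limits on the sensitivity of a planar observatory}
\label{sec:limits}

We now return to long wavelengths and allow any number of straight tunnels in a
plane, with any lengths $L_i$ and any directions. The resources are the total
tunnel length $\sum_iL_i=3L$ and the number $N$ of arm cavities. Here $L$ is
arbitrary, and $S$ refers to a Michelson with arms of length $L$. Each cavity
lies in one tunnel, and the cavities may be grouped into interferometers in
any way.

\subsection{How should different layouts be compared?}

We adopt the following model. Cavity $a$, of length $\ell_a$, supplies the
datum $s_a+\nu+n_a$. The term $\nu$ is the fractional frequency noise of its
laser. It is common to the arms of an interferometer and is treated as unknown.
The $n_a$ are independent, with spectra $S/(2w_a)$, where
\be
w_a\le(\ell_a/L)^p,\qquad w_a=1\ \text{ if }\ \ell_a=L .
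\label{eq:w}
\ee
Eliminating $\nu$ by least squares, an interferometer contributes
$I=2\min_\nu\sum_aw_a|s_a-\nu|^2$. For arms of length $L$ this is
Eq.~(\ref{eq:IK}).

Strain sensitivity proportional to arm length, as in Ref.~\cite{Sathya},
corresponds to $p=2$. Shot noise at fixed bandwidth has $p=1$, while radiation
pressure and coating noise have $p=3$~\cite{Zhang}. A sum of such terms is also
covered. Indeed, the inequality of weighted arithmetic and geometric means
gives $\sum_rS_r(\ell/L)^{-p_r}\ge S\,(\ell/L)^{-p}$, where $S=\sum_rS_r$ and
$p=\sum_rp_rS_r/S$. The model does not cover folded arms, mirrors shared
between cavities, or an external frequency reference as quiet as the arms.

For a cavity at azimuth $\theta_a$, put
$\mathbf z_a=(\cos2\theta_a,\sin2\theta_a)$. Equation~(\ref{eq:lwa}) becomes
\[
s_a=\tfrac14(h_{xx}+h_{yy})+\tfrac12\,\mathbf z_a\cdot\mathbf H,\qquad
\mathbf H=\bigl(\tfrac12(h_{xx}-h_{yy}),\,h_{xy}\bigr).
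\]
The first term is absorbed in $\nu$. The whole observatory therefore has
\be
I=\mathbf H^\dagger M\,\mathbf H,\qquad
M=\frac12\sum_aw_a(\mathbf z_a-\bar{\mathbf z}_a)
(\mathbf z_a-\bar{\mathbf z}_a)^T ,
\label{eq:M}
\ee
where $\bar{\mathbf z}_a$ is the weighted mean of $\mathbf z$ over the
interferometer that contains cavity $a$.

For a source at zenith angle $\vartheta$ and azimuth $\phi$, we have
$\mathbf H=\frac12(1+\cos^2\vartheta)\,h_+\mathbf v
+\cos\vartheta\,h_\times\mathbf v_\perp$, where
$\mathbf v=(\cos2\phi,\sin2\phi)$ and
$\mathbf v_\perp=(-\sin2\phi,\cos2\phi)$. The joint antenna pattern
$F^2=F_+^2+F_\times^2$ is thus
\be
F^2=\tfrac14(1+\cos^2\vartheta)^2\,\mathbf v^TM\mathbf v
+\cos^2\vartheta\;\mathbf v_\perp^TM\mathbf v_\perp .
\ee
Overhead it equals $\tr M$. Its minimum over the sky is $\lambda/4$, where
$\lambda$ is the smaller eigenvalue of $M$. So $\lambda$ fixes the reach in the
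worst direction, and also the sensitivity to the weaker polarization overhead.
It is the natural figure of merit for an observatory meant to have no blind
spots.

One L-shaped detector with arms of length $L$ has $M={\rm diag}(1,0)$. The
triangle has $M=\frac98\mathbf 1$, and the two tridents have
$M=\frac32\mathbf 1$. The overhead values of $F$ are $1$, $3/2$ and $\sqrt3$,
in agreement with Sec.~\ref{sec:gain}.

\subsection{Can any planar layout improve on the tridents?}

None can. {\em For $p\ge1$, every layout obeys}
\be
\lambda\le\sqrt{\det M}\le\frac N4 .
\label{eq:bound}
\ee
{\em The last inequality is an equality if and only if there are three tunnels
of length $L$, their directions differ by $60^\circ$ modulo $180^\circ$, every
cavity fills its tunnel, and every interferometer has equally many arms in the
three tunnels. In that case $M=(N/4)\mathbf 1$.}

The two tridents attain the bound for $N=6$. If the arms of an interferometer
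must start from one station, the only optimal shapes are the trident and
the Y.

The first inequality in Eq.~(\ref{eq:bound}) is immediate. To prove the second,
set $L=1$ and discard empty tunnels, so that $\sum_iL_i\le3$. Let tunnel $i$
hold $N_i$ cavities, and put $W_i=N_iL_i^p$ and $W=\sum_iW_i$. The
least-squares expression for $I$ can only grow if the weights are increased, or
if all interferometers are made to share one $\nu$. Hence, as quadratic forms,
\[
M\le M'=\frac12\sum_iW_i(\mathbf z_i-\bar{\mathbf z})
(\mathbf z_i-\bar{\mathbf z})^T,\qquad
\bar{\mathbf z}=\frac1W\sum_iW_i\mathbf z_i .
\]
With fewer than three tunnels $\det M'=0$, so assume that there are at least
three.

We bound $\det M'$ in two ways. First,
$\tr M'=\frac12W(1-|\bar{\mathbf z}|^2)$, which gives
\be
\det M'\le W^2/16 .
\label{eq:d1}
\ee
Second, consider the $3\times3$ matrix
$\sum_iW_i\,\mathbf y_i\mathbf y_i^T$, where $\mathbf y_i=(1,\mathbf z_i)$.
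Taking the Schur complement of its first entry shows that its determinant is
$W\det(2M')$. By the Cauchy--Binet formula, the same determinant is
$\sum_{i<j<k}W_iW_jW_k(2\mathcal A_{ijk})^2$, where $\mathcal A_{ijk}$ is the
area of the triangle with vertices $\mathbf z_i,\mathbf z_j,\mathbf z_k$. A
triangle inscribed in the unit circle has $(2\mathcal A)^2\le27/4$, with
equality only if it is equilateral. Thus
\be
\det M'\le\frac{27E}{16W},\qquad E=\sum_{i<j<k}W_iW_jW_k .
\label{eq:d2}
\ee
Multiplying Eq.~(\ref{eq:d1}) by the square of Eq.~(\ref{eq:d2}) eliminates $W$
and gives $\sqrt{\det M'}\le\frac34E^{1/3}$. It remains to show that
$E\le(N/3)^3$.

Define $u_i>0$ by $W_i=(N/3)\,u_i^{p+1}$. The inequality of weighted means
gives
\be
u_i=\Bigl(\frac{3N_i}N\Bigr)^{\frac1{p+1}}L_i^{\frac p{p+1}}
\le\frac{3N_i/N+pL_i}{p+1},\qquad\text{so}\qquad\sum_iu_i\le3 .
\label{eq:u}
\ee
Every product $u_iu_ju_k$ with distinct indices is therefore at most 1. Since
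$p+1\ge2$,
\[
E\le(N/3)^3\,\Phi,\qquad\Phi=\sum_{i<j<k}(u_iu_ju_k)^2 .
\]
For three tunnels $\Phi\le1$, with equality only if $u_1=u_2=u_3=1$.

For four or more tunnels, replace the two smallest of the $u_i$, say $\alpha$
and $\gamma$, by the single number $\alpha+\gamma$. Let $v_j$ be the squares of
the other numbers. There are at least two of them, and each is at least
$\max(\alpha,\gamma)^2\ge\alpha\gamma$. The replacement preserves $\sum_iu_i$
and changes $\Phi$ by
\[
2\alpha\gamma\sum_{j<k}v_jv_k-\alpha^2\gamma^2\sum_jv_j
=\alpha\gamma\sum_jv_j\Bigl(\sum_{k\ne j}v_k-\alpha\gamma\Bigr)\ge0 .
\]
The change vanishes only if there were exactly four numbers, all equal. In that
case the three resulting numbers are not all equal. Repeating the replacement
until three numbers remain therefore shows that $\Phi<1$. This proves
Eq.~(\ref{eq:bound}).

Suppose now that $\sqrt{\det M}=N/4$. Then $\Phi=1$, so there are three
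tunnels, with $u_i=1$. Equality in Eq.~(\ref{eq:u}) gives $L_i=3N_i/N=1$.
Equality in Eq.~(\ref{eq:d2}) makes the $\mathbf z_i$ equilateral, which is the
condition on the directions. Finally,
\[
\frac N2=2\sqrt{\det M}\le\tr M
=\frac12\sum_aw_a\bigl(1-|\bar{\mathbf z}_a|^2\bigr),
\]
and $w_a\le1$. Hence $w_a=1$ and $\bar{\mathbf z}_a=0$ for all $a$, which are
the remaining two conditions. Conversely, substituting the four conditions in
Eq.~(\ref{eq:M}) gives $M=(N/4)\mathbf 1$.

For a fixed total weight $W$, the optimality of equally spaced angles is
classical in the design of experiments~\cite{Pukelsheim}. Here $W$ is not
fixed, since it can be raised by making the tunnels unequal.
Equation~(\ref{eq:d2}) is what excludes any benefit from doing so.

\subsection{Could Michelson interferometers do as well?}

They could not. {\em Let $p\ge2$, and let every interferometer have two arms of
equal length. Then every layout obeys}
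\be
\lambda\le\frac{3N}{16}.
\label{eq:mich}
\ee
The triangle attains this bound for $N=6$. The factor $4/3$ is thus the exact
gap between the best Michelson array and the best layout of any kind.

Set $L=1$ again and let $m=N/2$ be the number of Michelsons. We must show that
$\lambda\le3m/8$. Order the tunnels so that $L_1\ge L_2\ge\dots$, adding
tunnels of zero length if there are fewer than four. Then
\be
2L_2+L_3+L_4\le3,\qquad
L_2+L_3\le\tfrac23(2L_2+L_3)\le\tfrac23(3-L_4).
\label{eq:order}
\ee
In particular, $L_3\le1$ and $L_2L_3\le1$. A Michelson with both arms in one
tunnel contributes nothing to $M$. One with arms in tunnels $i<j$ contributes
$\frac14w\,\mathbf d_{ij}\mathbf d_{ij}^T$, where
$\mathbf d_{ij}=\mathbf z_i-\mathbf z_j$, $|\mathbf d_{ij}|\le2$ and
$w\le L_j^p$.

Suppose first that $L_4^2\le3/8$. Let $m_{ij}$ be the number of Michelsons in
tunnels $i$ and $j$. Let $M_3$ be the contribution of the
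$m'=m_{12}+m_{13}+m_{23}$ Michelsons within the three longest tunnels. Any two
of $\mathbf d_{12},\mathbf d_{13},\mathbf d_{23}$ span a parallelogram of area
$2\mathcal A_{123}$, so the Cauchy--Binet formula gives
\begin{align*}
\det M_3&\le\frac{27}{64}
\Bigl[m_{12}(m_{13}+m_{23})(L_2L_3)^p+m_{13}m_{23}L_3^{2p}\Bigr]\\
&\le\frac{27}{64}\cdot\frac{m'^2}3=\Bigl(\frac{3m'}8\Bigr)^2 .
\end{align*}
The smaller eigenvalue of $M_3$ is therefore at most $3m'/8$. Each remaining
Michelson adds a positive semidefinite matrix of trace at most $L_4^p\le3/8$,
and so raises that eigenvalue by at most $3/8$. Hence $\lambda\le3m/8$.

Suppose next that $L_4^2>3/8$, so that $L_3\ge L_4>0.6$.
Equation~(\ref{eq:order}) gives $L_2<0.9$ and $L_2+L_3<1.6$. Thus $w\le L_2^2$
for a Michelson in tunnels 1 and 2, and $w\le L_3^2$ for one in any other pair.
Choose axes in the $\mathbf z$-plane with the first along $\mathbf d_{12}$
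(arbitrarily if $\mathbf d_{12}=0$), and let
\[
D=\frac{{\rm diag}(L_3^2,\,L_2^2)}{L_2^2+L_3^2}.
\]
This matrix is positive and has unit trace, so $\lambda\le\tr(DM)$. Every
Michelson, whether or not it lies in tunnels 1 and 2, contributes to $\tr(DM)$
at most
\[
\frac{L_2^2L_3^2}{L_2^2+L_3^2}\le\frac{(L_2+L_3)^2}8<0.32<\frac38 .
\]
This completes the proof of Eq.~(\ref{eq:mich}).

\subsection{How does a trident compare with L-shaped detectors?}

The alternative design for ET has two 15 km L-shaped detectors, and so 60 km of
tunnel and of beam pipe. This corresponds to $L=20$ km. If the two are treated
as coplanar, they have $\tr M\le2(3/4)^p$, and hence $\lambda\le(3/4)^p$ for
any relative orientation. A single trident with 20 km arms uses the same
lengths of tunnel and pipe, has one cavity fewer, and has $\lambda=3/4$. It is
better by at least $(4/3)^{p-1}$, which is again $4/3$ for $p=2$.

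This comparison concerns $\lambda$ alone. Two sites provide a baseline for
locating sources and have largely independent environments, which no single
site can offer. Also, an observatory that accepts blind spots can have a larger
average sensitivity. With 30 km of tunnel and $p=2$, three Michelsons sharing
one 15 km L have $\tr M=27/4$, against 3 for the tridents, but they have
$\lambda=0$.

\section{Impact on ET's science objectives}
\label{sec:science}

Equation~(\ref{eq:main}) is an identity between quadratic forms, so it also
holds for the noise-weighted inner product of any two signals. For individual
sources at long wavelengths, the ideal tridents are therefore equivalent to a
triangle whose noise spectrum is $3S/4$. Forecasts for the triangle can be
rescaled accordingly.

\subsection{How many more compact binaries will be seen?}

At fixed redshifted masses and SNR threshold, the reach in luminosity distance
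grows by $2/\sqrt3$, or 15\%, in every direction. For sources near enough to be
counted in Euclidean volume, the rate above a given SNR grows by
$(4/3)^{3/2}\simeq1.54$. These loud events are the ones best suited to studies
of black hole ringdown and neutron star matter. Total counts grow by less for
populations that ET already observes almost completely.

\subsection{How much better will sources be measured?}

The Fisher matrix of every source is multiplied by $4/3$. At high SNR, the
statistical errors on masses, spins, distances, tidal deformabilities and
deviations from general relativity all fall by the factor
$\sqrt3/2\simeq0.87$. The smallest detectable ellipticity of a known pulsar
falls by the same factor. Equivalently, a given ellipticity is reached in
three quarters of the observing time.

\subsection{How weak a stochastic background can be detected?}

For a weak isotropic background and equal, independent noise in all channels,
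the squared SNR of a cross-correlation search is proportional to the sum of the
squared signal cross-spectra over pairs of channels~\cite{Allen}. At long
wavelengths only $l=2$ contributes, and
$\langle s_as_b^*\rangle=c_2(\frac98\delta_{ab}-\frac18)$. On combinations
orthogonal to $(1,1,1)$ this matrix is $C=9c_2/8$ times the identity.

Normalize all channels to noise $S/2$. The triangle's channels are
$(s_1-s_2)/\sqrt2$ and its cyclic permutations. They form three pairs with
cross-spectrum $-C/2$, so the sum is $3C^2/4$. The tridents have two pairs with
cross-spectrum $C$ and four with none, so the sum is $2C^2$. The smallest
detectable energy density therefore falls by the factor
$\sqrt{3/8}\simeq0.61$. As with the triangle, correlated environmental noise
must be controlled before this sensitivity can be reached~\cite{Harms}.

\section{Conclusions}

The triangle loses a factor $\sqrt3/2$ in sensitivity because its cavities are
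interfered in pairs. Two three-arm interferometers recover that factor with the
same tunnel length, cavities and total laser power. They keep full sky
coverage, both polarizations and redundancy, provide two null streams, and are
more sensitive on the sky average at every frequency. Within the model of
Sec.~\ref{sec:limits}, they attain the largest worst-direction sensitivity of
any planar observatory, which no array of Michelsons can reach.

The layout needs a fourth underground station, spans twice the area of the
triangle, and adds a beam splitter and an arm to the control of each
interferometer. We have not estimated these costs or the excess noise $\delta$
of a real splitter. That requires an engineering study, which a 54\% increase
in the rate of loud events would justify.

\end{document}
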